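\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[Eigenfunctions of the Laplacian]{Approximate normality of
eigenfunctions without Stein's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of E.~Meckes's normal approximation
theorem for eigenfunctions of the Laplacian on a compact Riemannian
manifold. If $f$ has eigenvalue $-\mu$ and mean square one, and $X$ is a
random point of the manifold, the proof yields
$$d_{TV}(f(X),Z)\le\frac{1}{\mu}\E\big|\|\nabla f(X)\|^2-
\E\|\nabla f(X)\|^2\big|,$$
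which is half of the original bound. The argument consists of Green's
formula and a comparison of two monotone functions. No differential
equation is solved and no Gaussian integral is estimated. Linear
combinations of eigenfunctions are treated at the same time.
\end{abstract}

\maketitle

\section{Introduction}

A function on a compact Riemannian manifold becomes a random variable when
it is evaluated at a uniformly chosen point, and one can ask which
functions give rise to nearly Gaussian variables in this way. The classical
example is a coordinate function on a sphere of high dimension. This is an
eigenfunction of the Laplacian, and the length of its gradient is nearly
constant on most of the sphere. E.~Meckes \cite{meckes} showed that these
two properties suffice on any compact manifold. The purpose of this paper is
to give a simpler proof of her theorem, in the following form.

\begin{thm}\label{intromain}
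Suppose that $M$ is a compact Riemannian manifold without boundary, and that
$X$ is uniformly distributed on $M$. If $\Delta f=-\mu f$ with $\mu>0$ and
$\E f(X)^2=1$, then
$$d_{TV}(f(X),Z)\le\frac{1}{\mu}\E\Big|\|\nabla f(X)\|^2-
\E\|\nabla f(X)\|^2\Big|,$$
where $Z$ is a standard Gaussian random variable.
\end{thm}

Since $\E\|\nabla f(X)\|^2=\mu$, the right-hand side is the relative
fluctuation of $\|\nabla f\|^2$ about its mean. Theorem 1 of \cite{meckes}
is the same statement with $2/\mu$ in place of $1/\mu$.

\medskip

The proof in \cite{meckes} builds exchangeable pairs from the geodesic flow
and applies an infinitesimal version of Stein's method. Du \cite{du} and
Grzybowski and M.~Meckes \cite{GM} later streamlined this approach by using
diffusions. The simplest earlier argument that I know is that of Ledoux
\cite[Proposition 1]{ledoux}, adapted from Nourdin and Peccati \cite{NP}.
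It replaces the exchangeable pairs by one integration by parts, but it
still rests on Stein's lemma \cite{stein}. For each test function $h$ one
solves
$$\psi'(t)-t\psi(t)=h(t)-\E h(Z),$$
writes the solution as a Gaussian tail integral in two ways, and estimates
these integrals to bound $\|\psi'\|_\infty$. To treat linear combinations
of eigenfunctions, one needs a further estimate for $\|\psi\|_\infty$.

The proof below keeps the integration by parts and removes the equation
together with both estimates. In their place is Lemma \ref{cross}, which
compares two arbitrary centered random variables and comes down to the fact
that $1/t$ decreases for $t>0$. Written out in full, both proofs are short;
the simplification is that nothing here has to be solved or estimated on
the Gaussian side. The only property of the Gaussian density $\phi$ that is
used is the identity $\phi(t)=\int_t^\infty s\phi(s)\,ds$.

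The other ingredients are known. The auxiliary variable $W^*$ used below is
the zero-bias transform of Goldstein and Reinert \cite{GR}. Total variation
bounds in terms of what are now called Stein kernels go back to Cacoullos,
Papathanasiou and Utev \cite{CPU}, and their relation to $d_{TV}(W,W^*)$ is
discussed by Goldstein and Wei \cite[Section 2.3]{GW}. Comparing
distributions by looking at where two curves cross is an old idea; see,
e.g., \cite{KN}. The improved constant can also be obtained by Stein's
method, from the sharp bound $\|\psi'\|_\infty\le\sup h-\inf h$ (see
\cite[Section 1]{RS}). The contribution of this paper is therefore the
argument through Lemma \ref{cross}, which I have not found in the
literature. None of the works cited is needed to follow the proof.

\medskip

The paper is arranged as follows. Section \ref{notation} fixes notation.
Section \ref{main} contains the whole proof, given directly for linear
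combinations of eigenfunctions. Section \ref{sphere} illustrates the result
on the sphere.

\subsection{Notation and Conventions}\label{notation}
The total variation distance between real random variables has the two
standard expressions
$$d_{TV}(U,V)=\sup_A\big|\P(U\in A)-\P(V\in A)\big|
=\frac12\sup_h\big|\E h(U)-\E h(V)\big|,$$
where $A$ ranges over Borel sets and $h$ over continuous functions with
$|h|\le1$. When $U$ and $V$ have densities, the first supremum is attained
at the set where the density of $U$ exceeds that of $V$.

Throughout, $X$ is distributed according to the normalized volume measure of
$M$, and for a function $\varphi$ on $M$ we abbreviate $\E\varphi(X)$ to
$\E\varphi$. Eigenfunctions are real-valued and smooth. The only geometric
fact required is Green's formula: for $\varphi\in C^1(M)$ and
$f\in C^\infty(M)$,
\begin{equation}\label{green}
\E\inprod{\nabla\varphi}{\nabla f}=-\E[\varphi\,\Delta f].
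\end{equation}

For a random variable $U$ with mean zero, define
$$q_U(t)=\begin{cases}\E\big[U\ind{U>t}\big],&t\ge0,\\[2pt]
\E\big[-U\ind{U<t}\big],&t\le0.\end{cases}$$
The two formulas agree at $t=0$ because $\E U=0$. Note that $q_U\ge0$ and
$q_{-U}(t)=q_U(-t)$. Suppose also that $\E U^2=1$. If $h$ is bounded and
continuous and $H(t)=\int_0^th(s)\,ds$, then Fubini's theorem on each
half-line gives
\begin{equation}\label{fubini}
\int_\R h(t)q_U(t)\,dt=\E\big[UH(U)\big].
\end{equation}
The choice $h=1$ shows that $q_U$ is a probability density. We write $U^*$
for a random variable with this density. Since
$\phi(t)=\int_t^\infty s\phi(s)\,ds$ and $\phi$ is even, $q_Z=\phi$; that
is, $Z^*$ has the same distribution as $Z$.

\section{The main result}\label{main}

Theorem \ref{intromain} is the case $m=1$, $a_1=1$, $\mu=\mu_1$ of the
following statement, in which the eigenvalues are allowed to differ.

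\begin{thm}\label{general}
Suppose that $M$ is a compact Riemannian manifold without boundary, and that
$f_1,\ldots,f_m$ satisfy $\Delta f_i=-\mu_if_i$ with $\mu_i>0$ and are
orthonormal with respect to the normalized volume measure. Let
$f=\sum_ia_if_i$, where $\sum_ia_i^2=1$. Then for every $\mu>0$,
$$d_{TV}(f(X),Z)\le\frac1\mu\left[\E\Big|\|\nabla f\|^2-
\E\|\nabla f\|^2\Big|+2\sqrt{\sum_ia_i^2(\mu_i-\mu)^2}\right].$$
\end{thm}

The two terms in brackets have coefficients $1$ and $2$. In the general
theorem of \cite{meckes} (Theorem 5 of the arXiv version) the corresponding
coefficients are $2$ and $2+\sqrt{\pi/2}$, so that theorem follows as well.

\medskip

Green's formula compares $W=f(X)$ with $W^*$. The passage from $W^*$ to $Z$
is made by the following abstract result, which is proved at the end of this
section.

\begin{thm}\label{abstract}
If $\E W=0$ and $\E W^2=1$, then $d_{TV}(W^*,Z)\le d_{TV}(W,W^*)$, and hence
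$$d_{TV}(W,Z)\le2\,d_{TV}(W,W^*).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{general}]
The variable $W=f(X)$ has mean zero, by \eqref{green} applied to each $f_i$
with $\varphi=1$, and it has variance one. Put
$$r=\Delta f+\mu f=\sum_ia_i(\mu-\mu_i)f_i,\qquad
\delta=\sqrt{\E r^2}=\sqrt{\sum_ia_i^2(\mu_i-\mu)^2}.$$
Let $h$ be continuous with $|h|\le1$, and let $H(t)=\int_0^th(s)\,ds$. By
\eqref{fubini}, and then \eqref{green} with $\varphi=H(f)$,
$$\mu\,\E h(W^*)=\E\big[H(f)(r-\Delta f)\big]
=\E\big[H(f)\,r\big]+\E\big[h(f)\|\nabla f\|^2\big].$$
Since $|H(f)|\le|f|$, the Cauchy--Schwarz inequality gives
$|\E[H(f)\,r]|\le\delta$. In particular, taking $h=1$ shows that
$\big|\mu-\E\|\nabla f\|^2\big|\le\delta$. For general $h$, subtracting
$\mu\,\E h(f)$ from both sides yields
$$\mu\big|\E h(W^*)-\E h(W)\big|\le\E\Big|\|\nabla f\|^2-\mu\Big|+\delta
\le\E\Big|\|\nabla f\|^2-\E\|\nabla f\|^2\Big|+2\delta.$$
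The supremum of the left-hand side over $h$ is $2\mu\,d_{TV}(W,W^*)$, which
is at least $\mu\,d_{TV}(W,Z)$ by Theorem \ref{abstract}.
\end{proof}

\medskip

The idea behind Theorem \ref{abstract} is to cut the region under the graph
of $q_U$, to the right of the origin, into horizontal strips. A strip of
length $u$ and thickness $dy$ accounts for probability $u\,dy$ in the law of
$U^*$, but for probability $dy/u$ in the law of $U$. Longer strips thus give
more mass to $U^*$ and less to $U$. The next lemma makes this precise.

\begin{lemma}\label{cross}
Let $U$ and $V$ have mean zero, with $q_U(0)\le q_V(0)$, and let
$A=\{t\in\R:q_U(t)>q_V(t)\}$. Then
$$\P(U\in A)\le\P(V\in A).$$
\end{lemma}

\begin{proof}
By hypothesis, $0\notin A$. It is enough to prove the inequality for
$A_+=A\cap[0,\infty)$, since the negative part of $A$ is then handled by
passing to $-U$ and $-V$.

On $[0,\infty)$ the function $q_U$ is nonincreasing and right-continuous,
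and it tends to zero. For $y>0$ we may therefore define the length of the
strip at height $y$,
$$u(y)=\min\{t\ge0:q_U(t)\le y\},$$
and we define $v(y)$ from $q_V$ in the same way. For $t\ge0$, we have
$u(y)>t$ exactly when $y<q_U(t)$, so the set $\{y:u(y)>t\}$ has Lebesgue
measure $\E[U\ind{U>t}]$. In other words, on $(0,\infty)$ the image of
Lebesgue measure under $u$ is $t\,\P(U\in dt)$, and likewise for $v$ and
$V$. Integrating $1/t$ over $A_+$ gives
$$\P(U\in A_+)=\int_{\{y:\,u(y)\in A_+\}}\frac{dy}{u(y)},\qquad
\P(V\in A_+)=\int_{\{y:\,v(y)\in A_+\}}\frac{dy}{v(y)}.$$

Fix $y$ with $u(y)\in A_+$, and write $u=u(y)$ and $v=v(y)$. Then
$q_V(u)<q_U(u)\le y$, so $v\le u$. Moreover $v\in A_+$: this is clear if
$v=u$, and if $v<u$ then $q_U(v)>y\ge q_V(v)$. Thus the domain of the first
integral is contained in that of the second, and on it $1/u\le1/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
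Label $W$ and $Z$ as $U$ and $V$, in an order for which $q_U(0)\le q_V(0)$,
and let $A=\{q_U>q_V\}$. Since $q_U$ and $q_V$ are the densities of $U^*$
and $V^*$, Lemma \ref{cross} gives
\begin{align*}
d_{TV}(U^*,V^*)&=\P(U^*\in A)-\P(V^*\in A)\\
&\le\big[\P(U^*\in A)-\P(U\in A)\big]+\big[\P(V\in A)-\P(V^*\in A)\big].
\end{align*}
Because $Z^*$ is distributed as $Z$, the left-hand side equals
$d_{TV}(W^*,Z)$ and one of the two brackets vanishes. The other is at most
$d_{TV}(W,W^*)$. This proves the first assertion, and the second follows by
the triangle inequality.
\end{proof}

\section{The sphere}\label{sphere}

By the Cauchy--Schwarz inequality, Theorem \ref{intromain} implies
\begin{equation}\label{variance}
d_{TV}(f(X),Z)\le\frac1\mu\sqrt{\var\big(\|\nabla f\|^2\big)}.
\end{equation}
This form of the bound, without a factor of $2$, is the starting point for
the computations with spherical harmonics in Section 3 of the arXiv version
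of \cite{meckes}.

For the example mentioned in the introduction, let $n\ge2$ and
$f(x)=\sqrt n\,x_1$ on $\s^{n-1}$. Here $\mu=n-1$ and
$\|\nabla f\|^2=n-f^2$, while $\E f^2=1$ and $\E f^4=3n/(n+2)$. Thus
\eqref{variance} gives
$$d_{TV}\big(\sqrt n\,X_1,Z\big)\le\frac1{n-1}\sqrt{\frac{2(n-1)}{n+2}}
\le\frac{\sqrt2}{n},$$
which recovers the rate $1/n$ of Diaconis and Freedman \cite{DF}.

\begin{thebibliography}{99}

\bibitem{CPU}
T.~Cacoullos, V.~Papathanasiou, and S.~A.~Utev.
Variational inequalities with examples and an application to the central
limit theorem.
{\em Ann. Probab.}, 22:1607--1618, 1994.

\bibitem{DF}
P.~Diaconis and D.~Freedman.
A dozen de Finetti-style results in search of a theory.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:397--423, 1987.

\bibitem{du}
W.~Du.
Constructing exchangeable pairs by diffusion on manifolds and its
application.
arXiv:2006.09460, 2020.

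\bibitem{GR}
L.~Goldstein and G.~Reinert.
Stein's method and the zero bias transformation with application to simple
random sampling.
{\em Ann. Appl. Probab.}, 7:935--952, 1997.

\bibitem{GW}
L.~Goldstein and X.~Wei.
Non-Gaussian observations in nonlinear compressed sensing via Stein
discrepancies.
arXiv:1609.08512, 2016.

\bibitem{GM}
D.~Grzybowski and M.~Meckes.
Stein's method, Markov processes, and linear eigenvalue statistics of random
matrices.
arXiv:2509.25451, 2025.

\bibitem{KN}
S.~Karlin and A.~Novikoff.
Generalized convex inequalities.
{\em Pacific J. Math.}, 13:1251--1279, 1963.

\bibitem{ledoux}
M.~Ledoux.
Chaos of a Markov operator and the fourth moment condition.
{\em Ann. Probab.}, 40:2439--2459, 2012.

\bibitem{meckes}
E.~Meckes.
On the approximate normality of eigenfunctions of the Laplacian.
{\em Trans. Amer. Math. Soc.}, 361:5377--5399, 2009. arXiv:0705.1342.

\bibitem{NP}
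I.~Nourdin and G.~Peccati.
Stein's method on Wiener chaos.
{\em Probab. Theory Related Fields}, 145:75--118, 2009.

\bibitem{RS}
F.~Rapin and Y.~Swan.
Representations of solutions to Stein equations and their derivatives over
their support.
arXiv:2609.17881, 2026.

\bibitem{stein}
C.~Stein.
{\em Approximate Computation of Expectations}.
IMS Lecture Notes--Monograph Series, vol.~7, 1986.

\end{thebibliography}

\end{document}
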